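\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Which periodic graphs have flat bands?}
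\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two answers to the question of Sabri and Youssef of recognizing the periodic graphs which have flat bands. The first is an exact alternative, valid for every $\Z^d$-periodic graph: either some periodic potential creates a flat band, or the adjacency operator pushes supports forward in a translation-invariant order of the vertices. The alternative can be decided from the Floquet matrix, and it yields a converse to a theorem of Higuchi and Nomura. The second concerns the adjacency operator without potential. For $d\ge2$ and any fixed set of allowed hops, we find the asymptotic number of connected graphs with a flat band as the cell grows, and we show that almost all of them have two vertices with the same neighbors. More generally, up to an exponentially small probability with any prescribed rate, all eigenvectors live on boundedly many vertices per cell.
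\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a locally finite simple graph on which $\Z^d$ acts freely with finitely many orbits. We write the action as $v\mapsto v+k$ and fix a cell $V_f=\{v_1,\dots,v_\nu\}$ containing one vertex of each orbit. The spectrum of the adjacency operator $\cA_\Gamma$ is absolutely continuous, apart from finitely many eigenvalues of infinite multiplicity called \emph{flat bands}. They have finitely supported eigenvectors, and lattices which carry them are much sought after in physics \cite{LAF}.

The simplest way to produce one is the following. Call $v_i\ne v_j$ \emph{twins} if their sets of neighbors satisfy $\cN_{v_i}\setminus\{v_j\}=\cN_{v_j}\setminus\{v_i\}$. Then $\delta_{v_i}-\delta_{v_j}$ is an eigenvector, with eigenvalue $-1$ if $v_i\sim v_j$ and $0$ otherwise. Sabri and Youssef \cite{SY} described this and many other mechanisms, and put forward the following as the basic question of the subject.

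\begin{prob}[{\cite[Problem 1]{SY}}]
Tell from the structure of a connected periodic graph whether it has a flat band.
\end{prob}

They stress that conditions which exclude flat bands are the harder ones to find. There has been progress in two directions. Flat bands are absent for generic weights and potentials by Faust and Liu \cite{FL}, and for generic potentials of a given period by Faust and Kachkovskiy \cite{FK}; see \cite{Li} for the stronger property of generic irreducibility. These results do not say whether the exceptional set of potentials is empty, nor whether it contains $0$. In the other direction, Li, Magee, Sabri and Thomas \cite{LMST} solved the problem for maximal abelian covers. Besides this, several sufficient conditions for absence are known: a $2$-factor in the base of a maximal abelian cover \cite{HN}, nonpositive curvature of a planar tessellation \cite{KLPS}, or a coefficient of the characteristic polynomial which does not depend on the potential \cite[Remark 7.3]{SY}. The last one is a discrete form of the argument of Thomas \cite{Tho} for $-\Delta+Q$ in Euclidean space.

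\subsection{Main results}
We first determine the graphs on which the conclusion of Thomas's theorem holds. A \emph{periodic potential} is a real function on the vertices which is invariant under some subgroup of finite index of $\Z^d$; the period is not fixed in advance. An \emph{invariant order} is a total order on the vertices which is preserved by all of $\Z^d$.

\begin{thm}\label{thm:order}
Let $\cA_w$ be the adjacency operator of $\Gamma$ with real, symmetric, $\Z^d$-periodic edge weights. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every periodic potential $Q$, the operator $\cA_w+Q$ has no flat band, and thus has purely absolutely continuous spectrum.
\item There is no real potential $Q$, periodic or not, for which $\cA_w+Q$ has a finitely supported eigenvector.
\item There is an invariant order such that every finitely supported real $\psi\neq0$ satisfies $\cA_w\psi\ne0$ and
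\[
\max\supp\cA_w\psi>\max\supp\psi .
\]
\end{enumerate}
Whether these conditions hold can be decided from the lists of monomials in the determinant and the cofactors of the Floquet matrix.
\end{thm}

Next we turn to $\cA_\Gamma$ itself. Let $\Lambda=-\Lambda$ be a finite set which contains $0$ and generates $\Z^d$, let $0<p<1$ and $q=1-p$. Define a random periodic graph $\Gamma_\nu$ by including each orbit of edges $\{v_i,v_j+k\}$, $k\in\Lambda$, independently with probability $p$. For $p=\frac12$ this is the uniform measure on the periodic graphs with cell $V_f$ and hops in $\Lambda$. We keep $\Lambda$ and $p$ fixed and let $\nu\to\infty$.

\begin{thm}\label{thm:twins}
Let $d\ge2$. There is $c>0$ such that the probability that $\Gamma_\nu$ is connected and has a flat band equals
\[
\big(1+O(e^{-c\nu})\big)\binom{\nu}{2}(p^2+q^2)^{|\Lambda|(\nu-2)}(p^4+q^4)^{(|\Lambda|-1)/2}.
\]
Conditionally on this event, with probability $1-O(e^{-c\nu})$, the cell contains exactly one pair of twins $v_i,v_j$, there is exactly one flat band, and its eigenspace is spanned by the translates of $\delta_{v_i}-\delta_{v_j}$.
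\end{thm}

Thus the most elementary sufficient condition for a flat band is also necessary, except in an exponentially small fraction \emph{of the graphs which have one}. We deduce this from a statement which also covers all mechanisms that are rarer by an exponential factor.

\begin{thm}\label{thm:local}
Let $d\ge2$. For every $C>1$ there is $s$ such that, for large $\nu$, the following holds with probability at least $1-C^{-\nu}$. There is a set $T\subset V_f$ with $|T|\le s$ such that every $\ell^2$ eigenvector of $\cA_{\Gamma_\nu}$ vanishes outside $T+\Z^d$.
\end{thm}

Along the way we obtain the following.
\begin{enumerate}[(1)]
\item A purely geometric description of the graphs which have no flat band for any periodic weights and potential (Theorem~\ref{thm:forts}).
\item If $\Gamma/\Z^d$ has no $2$-factor, then some periodic potential creates a flat band. For maximal abelian covers this condition is also necessary (Corollary~\ref{cor:factor}).
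\item Either some periodic potential gives the density of states an atom, or the density of states is log-H\"older continuous for every bounded ergodic potential (Corollary~\ref{cor:ids}).
\end{enumerate}

We do not obtain a geometric criterion for $\cA_\Gamma$ which applies to every single graph. Proposition~\ref{prp:hard} shows that a quickly checkable one would solve symbolic determinant identity testing. Our proofs of Theorems~\ref{thm:twins} and~\ref{thm:local} also leave the case $d=1$ open.

\subsection{Algebraic formulation}
The Floquet matrix of $\Gamma_\nu$ is $A(z)=\sum_{k\in\Lambda}A_kz^k$, where $A_{-k}=A_k^\intercal$ and the entries are otherwise independent Bernoulli variables, except for the zero diagonal of $A_0$. We are asking how often $\det(A(z)-\lambda)$ vanishes identically for some $\lambda$.

This is a periodic counterpart of the singularity problem for random $0/1$ matrices. See \cite{Tik,JSS} for independent entries and \cite{CJMS} for the symmetric case. Applied to the extreme coefficients of $A(z)$, such estimates show that flat bands are exponentially unlikely, but they do not reach the true exponent, and we do not use them. Instead we send $z$ to infinity so that only an edge of the convex hull of $\Lambda$ survives. This leaves a matrix polynomial $M(t)$ with independent entries. Counting modulo a prime shows that its kernel vectors of low degree come from a few vertices. Its kernel vectors of high degree impose a number of conditions proportional to $\nu$ on the independent matrix $A_0$, and these have probability $\nu^{-c\nu}$.

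\section{Generalities}\label{sec:gen}

The Floquet matrix of $\cA_w$ is $A(z)=(h_{ij}(z))$, where $h_{ij}(z)=\sum_kw(v_i,v_j+k)z^k$. For real symmetric weights, $A(z)^\intercal=A(z^{-1})$. We use the following facts from \cite[Section 2]{SY}, which hold for Hermitian weights. If $Q$ is $\Z^d$-periodic, then $\lambda$ is a flat band of $\cA_w+Q$ iff $\det(A(z)+Q-\lambda)$ is the zero Laurent polynomial. In that case there is a finitely supported eigenvector. There is no singular continuous spectrum. Larger periods are covered by enlarging the cell.

We note two consequences. First, the kernel of $A(z)-\lambda$ over $\C(z)$ specializes to the kernel at almost every point of the unit torus. So if all its vectors vanish outside $T\subset V_f$, then all $\ell^2$ eigenvectors for $\lambda$ vanish outside $T+\Z^d$. Second, a flat band of $\cA_\Gamma$ is an algebraic integer whose conjugates are again flat bands. They are thus bounded by the maximal degree of $\Gamma$.

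\begin{prp}\label{prp:hard}
Given $n\times n$ matrices $B_0,\dots,B_m$ with entries in $\{0,\pm1\}$, one can construct in polynomial time a connected $\Z^{m+1}$-periodic graph which has a flat band iff $B(z)=B_0+\sum_iz_iB_i$ has identically zero determinant.
\end{prp}
\begin{proof}
Since $\det(B_+-B_-)=\det\left(\begin{smallmatrix}B_+&B_-\\ I&I\end{smallmatrix}\right)$, we may assume that the entries are $0$ or $1$. Let $g=1+z_1+\dots+z_m$, let $\mathbf 1$ be the all-one column, and put
\[
B'=\begin{pmatrix}1&g\mathbf 1^\intercal&g\\0&B&g\mathbf 1\\0&0&1\end{pmatrix},\qquad
A(z,y)=(1+y+y^{-1})\begin{pmatrix}0&B'(z)\\B'(z^{-1})^\intercal&0\end{pmatrix}.
\]
This is the Floquet matrix of a simple graph, which is connected thanks to the first row and last column of $B'$. If $\det B=0$, then $0$ is flat. Otherwise the top coefficient in $y$ of $\det(A-\lambda)$ is $\pm\det B(z)\det B(z^{-1})\neq0$ for every $\lambda$.
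\end{proof}

A deterministic polynomial time test for the vanishing of $\det B(z)$ would imply superpolynomial lower bounds in circuit complexity \cite{KI}.

We shall need two standard anticoncentration bounds, which go back to Odlyzko \cite{Odl} and Hal\'asz \cite{Hal}. Put $\beta=\max(p,q)$.

\begin{lem}\label{lem:anti}
\begin{enumerate}[\rm(a)]
\item A random vector over a field, whose entries are independent and take each value with probability at most $\beta$, lies in a given affine subspace of codimension $k$ with probability at most $\beta^k$.
\item Let $\xi_{bj}$, $b\le m$, $j\le k$, be independent, each being the difference of two independent Bernoulli$(p)$ variables. Let $\sigma_{bj}$ be elements of a $\Q$-vector space such that $\sigma_{b1},\dots,\sigma_{bk}$ are linearly independent for each $b$. Then $\sum\xi_{bj}\sigma_{bj}$ takes each value with probability at most $(C_p/\sqrt m)^k$.
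\end{enumerate}
\end{lem}
\begin{proof}
In (a), some $k$ coordinates are determined by the others. In (b), after applying a suitable linear map we may assume that $\sigma_{bj}\in\Z^k$. Let $f(x)=1-4pq\sin^2\pi x\ge0$. By Fourier inversion and H\"older's inequality, the probability is at most
\[
\int_{[0,1)^k}\prod_{b,j}f(\theta\cdot\sigma_{bj})\,d\theta\le\prod_b\Big(\int_{[0,1)^k}\prod_jf(\theta\cdot\sigma_{bj})^m\,d\theta\Big)^{1/m}=\Big(\int_0^1f^m\Big)^k,
\]
because $\theta\mapsto(\theta\cdot\sigma_{bj})_j$ preserves the Haar measure of the torus. Finally $\int_0^1f^m\le C_p/\sqrt m$.
\end{proof}

\section{Flat bands from potentials}\label{sec:order}

Orders and labellings have long been used to exclude eigenvalues, see \cite{CS,BSV}. The point of this section is that such an order always exists when no potential creates a flat band.

\subsection{An ordering lemma}
Consider pairs $(X,Y)$ of finite sets of vertices, with $X\ne\emptyset$. A \emph{trap} is a finite nonempty list of pairs $(X_i,Y_i)$ such that $\bigcup Y_i\subseteq\bigcup X_i$. When there is one orbit of vertices, the next lemma is close in spirit to Toom's criterion for eroders \cite{Toom} and to the tropical Nullstellensatz of \cite{JM}.

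\begin{lem}\label{lem:order}
If a translation-invariant family $\cM$ of pairs contains no trap, then there is an invariant order in which $\max X<\max Y$ for all $(X,Y)\in\cM$.
\end{lem}
\begin{proof}
Note that $Y\neq\emptyset$ for all pairs in $\cM$. By Zorn's lemma we may assume that $\cM$ is maximal among invariant families without traps. It is then closed under finite unions $(\bigcup X_i,\bigcup Y_i)$. In particular, with $(X,Y)$ it contains $(X+S,Y+S)$ for every finite nonempty $S\subset\Z^d$.

Write $u<v$ if $(\{u\},\{v\})\in\cM$. We claim that any two vertices $u\neq v$ are comparable. Suppose not. Then adding the translates of $(\{u\},\{v\})$ to $\cM$ creates a trap. This trap involves a pair of $\cM$, since $v+S\not\subseteq u+S$ for finite nonempty $S$. The same holds with $u$ and $v$ exchanged. So there are $(X_1,Y_1),(X_2,Y_2)\in\cM$ and finite nonempty $S_1,S_2\subset\Z^d$ with
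\[
Y_1\cup(v+S_1)\subseteq X_1\cup(u+S_1),\qquad Y_2\cup(u+S_2)\subseteq X_2\cup(v+S_2).
\]
Add $S_2$ to the first inclusion and $S_1$ to the second. Put $S=S_1+S_2$ and $Z=\{u,v\}+S$. Let $X=(X_1+S_2)\cup(X_2+S_1)$, and define $Y$ likewise. Then $(X,Y)\in\cM$, $Y\subseteq X\cup Z$, and $X$ contains the symmetric difference of $u+S$ and $v+S$.

If $u$ and $v$ lie in different orbits, then $Z\subseteq X$, so $(X,Y)$ is a trap. Otherwise $v=u+k$ with $k\ne0$. On each line $y+\Z k$ which meets $Z$, the first point of $Z$ is not in $v+S$ and the last one is not in $u+S$. Hence both belong to $X$. For $K=\{0,k,\dots,nk\}$ with $n$ large, it follows that $Z+K\subseteq X+K$. So $(X+K,Y+K)$ is a trap. This proves the claim.

A cycle $u_1<\dots<u_m<u_1$ would be a trap, so $<$ is an invariant order. Finally, suppose that $(X,Y)\in\cM$ and $x=\max X\ge\max Y$. Then $(X,Y)$ and the pairs $(\{y\},\{x\})$, $y\in Y\setminus\{x\}$, form a trap, which is impossible.
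\end{proof}

\subsection{The criterion}
We now make the last sentence of Theorem~\ref{thm:order} precise. Write $\det A(z)=\sum_{k\in\Delta}c_kz^k$, with $c_k=c_{-k}\ne0$. Let $\phi_x$ be the image of $\delta_x$ under the periodic operator whose Floquet matrix is the adjugate of $A(z)$. Then $\phi_x$ is finitely supported and
\begin{equation}\label{e:adj}
\cA_w\phi_x=\sum_{k\in\Delta}c_k\delta_{x+k}.
\end{equation}
Given $m_1,\dots,m_\nu\in\Delta$, form a periodic directed graph by drawing, for each $j$ and each $x\in v_j+\Z^d$, an arc to $x+m_j$ from every vertex of
\[
\supp\phi_x\cup\big(x+(\Delta\setminus\{m_j\})\big).
\]
We show that (i)--(iii) are equivalent to:
\begin{enumerate}
\item[(iv)] \emph{There are $m_1,\dots,m_\nu\in\Delta$ for which this graph has no directed cycle.}
\end{enumerate}
An arc from a vertex to itself counts as a cycle. There are finitely many choices of the $m_j$, and cycles in a periodic directed graph can be detected by linear programming \cite{KS}.

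\begin{proof}[Proof of Theorem~\ref{thm:order}]
(i)$\Leftrightarrow$(ii). A flat band has a finitely supported eigenvector. Conversely, such an eigenvector only sees the values of $Q$ on its support, and these can be extended periodically with a large period.

(ii)$\Rightarrow$(iii). Let $\cM$ consist of the pairs $(\supp\psi,\supp\cA_w\psi)$, where $\psi\neq0$ is real and finitely supported. Suppose that $\psi_1,\dots,\psi_m$ give a trap. A generic real linear combination $\psi$ of them has support $\bigcup\supp\psi_i$, so $\supp\cA_w\psi\subseteq\supp\psi$. Setting $Q=-\cA_w\psi/\psi$ on $\supp\psi$, we get $(\cA_w+Q)\psi=0$, contrary to (ii). So Lemma~\ref{lem:order} applies.

(iii)$\Rightarrow$(iv). By (iii), $0$ is not a flat band of $\cA_w$, so $\Delta\ne\emptyset$. Choose $m_j$ with $v_j+m_j=\max(v_j+\Delta)$. By \eqref{e:adj} and (iii) applied to $\phi_x$, every arc goes strictly upward.

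(iv)$\Rightarrow$(ii). Let $(\cA_w+Q-\lambda)\psi=0$, with $\psi\neq0$ finitely supported. As there is no cycle, some vertex of $\supp\psi$ receives no arc from $\supp\psi$. Write it as $x+m_j$ with $x\in v_j+\Z^d$. Then
\[
0=\langle\cA_w\phi_x,\psi\rangle+\langle\phi_x,(Q-\lambda)\psi\rangle=c_{m_j}\psi(x+m_j),
\]
a contradiction.
\end{proof}

\subsection{Consequences}
If the weights may also be tuned, the criterion becomes purely geometric. Following the literature on zero forcing \cite{BFH}, a \emph{fort} is a nonempty set $F$ of vertices such that no vertex outside $F$ has exactly one neighbor in $F$. The equivalence of (a) and (b) below is the usual link between forts and null vectors. The new part is (c).

\begin{thm}\label{thm:forts}
For a connected periodic graph $\Gamma$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item No choice of nonzero Hermitian weights and real potential, periodic under a subgroup of finite index, gives a flat band.
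\item $\Gamma$ has no finite fort.
\item There is an invariant order in which the map $\pi(v)=\max\cN_v$ is a bijection and $\pi(v)>v$ for all $v$.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Given a finite fort $F$, choose nonzero real weights so that at each vertex outside $F$, the weights of the edges going to $F$ add up to zero. Then $\mathbf 1_F$ is an eigenvector for a suitable potential on $F$. Extend these finitely many values periodically.

(b)$\Rightarrow$(c). Put $\cN[v]=\cN_v\cup\{v\}$. Let $\cM$ consist of the pairs $(\{x\},Y)$ such that $Y$ meets $\cN[v]\setminus\{x\}$ for every $v\sim x$. The vertices $x$ of a trap form a finite fort, so Lemma~\ref{lem:order} applies. In the resulting order, each $x$ has a neighbor $v$ such that all of $\cN[v]\setminus\{x\}$ lies above $x$, since otherwise we could choose $Y$ below $x$. After reversing the order, each $x$ equals $\pi(v)$ for some $v<x$. The map $\pi$ is onto and commutes with translations. As there are finitely many orbits, it is a bijection.

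(c)$\Rightarrow$(a). Let $x$ be the least vertex in the support of a finitely supported eigenvector. Then $\pi^{-1}(x)$ is outside the support and has $x$ as its only neighbor in it, which is impossible.
\end{proof}

These conditions are stronger than those of Theorem~\ref{thm:order} for $w\equiv1$. In the tensor product $\Z\times K_3$ each cell is a fort, while any invariant order which compares cells first satisfies (iii).

\begin{exa}
Take four vertices $a,b,c,e$ in each cell $(n,m)\in\Z^2$, with edges
\[
a_{n,m}\sim b_{n,m}\sim c_{n,m}\sim e_{n,m}\sim a_{n,m+1},\qquad a_{n+1,m}\sim c_{n,m}\sim a_{n+1,m+1}.
\]
The nonconstant monomials of $\det(A(z)+Q)$ have the coefficients $Q_b$, $Q_e$, $Q_b+Q_e$ and $-1-Q_bQ_e$. All of them depend on $Q$, so the sufficient condition of \cite[Remark 7.3]{SY} fails. Now let $m$ increase, and for each $m$ list first
\[
\dots<b_{n,m}<c_{n,m}<b_{n+1,m}<\dots\quad\text{and then}\quad\dots<e_{n,m}<a_{n,m+1}<e_{n-1,m}<\dots
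\]
In this order $\pi$ moves each vertex one step along the path $a,b,c,e,a,\dots$, so (c) holds. Hence no periodic potential creates a flat band. Note that the order sweeps the rows alternately to the right and to the left.
\end{exa}

\begin{cor}\label{cor:factor}
If the multigraph $\Gamma/\Z^d$ has no $2$-factor, then $\cA_\Gamma+Q$ has a flat band for some periodic potential $Q$. If $\Gamma$ is the maximal abelian cover of $\Gamma/\Z^d$, the converse holds too.
\end{cor}
\begin{proof}
Assume (iii), and let $\cA^+$ be obtained from $\cA_\Gamma$ by keeping only the entries $(u,v)$ with $u>v$. Above $\max\supp\psi$, the vectors $\cA^+\psi$ and $\cA_\Gamma\psi$ agree. So $\cA^+$ is injective on finitely supported vectors, and its Floquet matrix has nonzero determinant. A nonzero term in the expansion of this determinant is a bijection $\pi$ of the vertices, commuting with translations, with $\pi(v)\sim v$ and $\pi(v)>v$. The edges $\{v,\pi(v)\}$ descend to a $2$-factor.

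The converse is essentially the argument of \cite{HN}. Orient the cycles of a $2$-factor. On the maximal abelian cover there is a height function which increases by $1$ along their lifts and is constant along all other edges. Order the vertices by height, and break ties by any invariant order. Then (c) holds.
\end{proof}

For instance, let $G$ be a connected cubic graph with no perfect matching. By \cite[Theorem 1.2]{LMST}, no potential lifted from $G$ creates a flat band on its maximal abelian cover. By Corollary~\ref{cor:factor}, some potential of larger period does.

\begin{cor}\label{cor:ids}
Assume the conditions of Theorem~\ref{thm:order}. For every bounded ergodic potential $Q$, the density of states $\mu$ of $\cH=\cA_w+Q$ satisfies
\[
\mu\big((\lambda-\ep,\lambda+\ep)\big)\le C/\log(1/\ep)
\]
for all real $\lambda$ and $0<\ep<1$, where $C$ depends only on $\cA_w$ and $\|Q\|_\infty$.
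\end{cor}
\begin{proof}
We may assume $|\lambda|\le\|\cH\|+1$. With $m_j$ as in (iv), define a bounded operator $B$ by $B\delta_{x+m_j}=\phi_x/c_{m_j}$ for $x\in v_j+\Z^d$. By \eqref{e:adj}, $(\cH-\lambda)B\delta_u-\delta_u$ is supported on the vertices which send an arc to $u$. So the compression of $(\cH-\lambda)B$ to any finite set $S$ has determinant $1$. Hence the product of the $|S|$ singular values of $\mathbf 1_S(\cH-\lambda)$ is at least $\|B\|^{-|S|}$. They are bounded by $2\|\cH\|+1$, so at most $C|S|/\log(1/\ep)$ of them are less than $\ep$. Along large cubes $S$, their distribution converges weakly to the law of $|E-\lambda|$ under $\mu(dE)$.
\end{proof}

\section{Locality of flat bands}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. We identify $V_f$ with $\{1,\dots,\nu\}$. Constants never depend on $\nu$, which is assumed large.

\subsection{Degenerating to an edge}
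Since $d\ge2$, the convex hull of $\Lambda$ has an edge $E$ which is a proper face. Then $0\notin E$ and $E\cap(-E)=\emptyset$. After a change of basis of $\Z^d$, the endpoints of $E$ are $k_0$ and $k_0+\delta e_1$, with $\delta\ge1$. Choose $\omega\in\Z^d$ such that $\omega\cdot k$ attains its maximum $h\ge1$ over the convex hull exactly on $E$. In particular $\omega_1=0$.

Let $\cL$ be the finite set consisting of $\frac12$ and of the flat bands of all possible values of $\Gamma_\nu$. Fix nonzero rationals $\zeta_2,\dots,\zeta_d$ such that the substitution
\[
z=(t,\zeta_2\ep^{-\omega_2},\dots,\zeta_d\ep^{-\omega_d})
\]
preserves the rank of every submatrix of $A(z)-\lambda$, for all these graphs and all $\lambda\in\cL$. This only requires avoiding the zeros of finitely many nonzero polynomials. Let $X_\lambda$ be the matrix $z^{-k_0}(A(z)-\lambda)$ after this substitution. It is a polynomial of degree at most $2h$ in $\ep$, and a Laurent polynomial of bounded degree in $t$. The matrix $A_0-\lambda$ enters it only through the coefficient of $\ep^h$, and
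\[
X_\lambda|_{\ep=0}=M(t):=\sum_{j=0}^\delta A_{k_0+je_1}t^j,
\]
where $A_k=0$ for $k\notin\Lambda$. The entries of the coefficients of $M$ are independent of each other and of $A_0$.

For $T\subset V_f$, the \emph{edges at $T$} are those with an endpoint in $T+\Z^d$. Let $M_T$ be $M$ with the rows and columns in $T$ deleted. It is independent of the edges at $T$.

The block of $X_\lambda$ with rows in $T^c$ and columns in $T$ does not depend on $\lambda$. Let $\cE_T\subset\C(t)^{T^c}$ be the limit of its column space as $\ep\to0$. Explicitly, take the exterior product of a maximal independent set of its columns; the lowest nonzero coefficient in $\ep$ is the Pl\"ucker vector of $\cE_T$. From this description we see that:
\begin{itemize}
\item $\cE_T$ is determined by the edges at $T$, and $\dim\cE_T\le|T|$;
\item $\cE_T$ has a basis of vectors over $\Z[t]$ of degree $O(|T|)$;
\item if a vector of the column space is polynomial in $\ep$, then its value at $\ep=0$ lies in $\cE_T$.
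\end{itemize}
Put
\[
\cV_T=\{x\in\C(t)^{T^c}:M_Tx\in\cE_T\},
\]
and define $\cU_T$ in the same way from $X_\lambda^\intercal$. We call $T$ \emph{$\eta$-good} if neither $\cU_T$ nor $\cV_T$ contains a nonzero polynomial vector of degree at most $\eta|T^c|$.

\subsection{Kernel vectors of low degree}

\begin{prp}\label{prp:good}
For every $C>1$ there are $s$ and $\eta>0$ such that, with probability at least $1-C^{-\nu}$, some set $T$ with $|T|\le s$ is $\eta$-good.
\end{prp}

We shall count solutions modulo a prime $\ell$, sorting them in a way suggested by the ``codes'' of Wood \cite{Wood}. Put $\tau=t^\delta$.

\begin{lem}\label{lem:chains}
Let $W\subset\F_\ell[t]$ be a finite-dimensional subspace and $g=\dim(W+\tau W)-\dim W$. Then $W$ is spanned by at most $g$ chains of the form $f,\tau f,\dots,\tau^jf$.
\end{lem}
\begin{proof}
We use induction on $\dim W$. The subspace $W'=\{f\in W:\tau f\in W\}$ has codimension $g$ in $W$. If $W\ne0$ it is proper, as it misses the elements of highest degree. So $W'$ is spanned by at most $g'=\dim(W'+\tau W')-\dim W'$ chains. Prolonging each by one step, we span $W'+\tau W'$, which is a subspace of $W$ of codimension $g-g'$. Add $g-g'$ chains of length one.
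\end{proof}

\begin{lem}\label{lem:count}
For every $C>1$ there are a prime $\ell$ and an integer $L$, and for every $b$ there is $\eta>0$, such that the following holds for large $n$. Let $M(t)$ be distributed as above, of size $n$, and let $\cE\subset\F_\ell(t)^n$ be a fixed subspace of dimension at most $b$. Then with probability at least $1-C^{-n}$, every $x\in\F_\ell[t]^n$ of degree at most $\eta n$ with $Mx\in\cE$ has at most $L$ nonzero entries.
\end{lem}
\begin{proof}
\emph{Step 1.} Take a prime $\ell>64C^2$ and let $\gamma=\max_{0<a<\ell}|q+pe^{2\pi ia/\ell}|<1$. Choose $L$ with $\gamma^{L/2}\le1/\ell$. Choose $\kappa>0$ such that at most $\beta^{-n/8}$ vectors of $\F_\ell^n$ have at most $\kappa n$ nonzero entries. Let $P$ be the space of polynomials over $\F_\ell$ of degree at most $\eta n+\delta$, and let $R=|P|$. Take $\eta$ so small that, for large $n$,
\[
R\le\beta^{-n/8},\qquad R\le\gamma^{-\kappa n},\qquad R^b\le2^n.
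\]

For $x$ of degree at most $\eta n$, let $\rho(x)$ be the largest probability with which
\[
Z=\sum_j(\xi_j+\tau\xi'_j)x_j\in P
\]
takes a given value, the $\xi_j,\xi_j'$ being independent Bernoulli$(p)$ variables. Conditioning on the middle coefficients of $M$, we get $\PP(Mx=y)\le\rho(x)^n$ for every $y$. A vector of $\cE$ is determined by $b$ suitable coordinates, so $|\cE\cap P^n|\le R^b$. The probability of failure is therefore at most $2^n\sum_x\rho(x)^n$, where $x$ has more than $L$ nonzero entries.

\emph{Step 2.} Let $W$ be the $\F_\ell$-span of the entries of $x$. Call a linear form $\varphi$ on $W$ \emph{light} if $\varphi(x_j)\neq0$ for at most $\kappa n$ indices $j$. Let $W_0$ be the common kernel of the light forms, and put
\[
W_1=W_0+\tau W_0,\quad m=\dim W_0,\quad k=\dim W-m,\quad g=\dim W_1-m.
\]
Choose independent light forms $\varphi_1,\dots,\varphi_k$ and dual elements $w_1,\dots,w_k\in W$. Then $x_j-\sum_i\varphi_i(x_j)w_i\in W_0$ for all $j$. By Lemma~\ref{lem:chains} there are at most $R^{2g}$ possible spaces $W_0$. So the number of $x$ with given $(m,k,g)$ is at most
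\begin{equation}\label{e:number}
R^{2g}\,\ell^{mn}\,(R\beta^{-n/8})^k\le\big(\ell^m\beta^{-(g+k)/4}\big)^n.
\end{equation}

\emph{Step 3.} Suppose $m\ge1$, so that $g\ge1$. We compute $\PP(Z=a)$ by Fourier inversion on $P$. The linear forms which vanish on $W_1$ contribute $|W_1|^{-1}\PP(Z\in a+W_1)$. The $x_j$ span a space of dimension at least $k-g$ modulo $W_1$, so this is at most $\ell^{-m-g}\beta^{k-g}$ by Lemma~\ref{lem:anti}(a).

For any other form $\varphi$, one of $\varphi$ and $\varphi(\tau\,\cdot)$ does not vanish on $W_0$, so its restriction to $W$ is not light. These forms thus contribute at most $\gamma^{\kappa n}\le1/R$ in total. Since $R\ge\ell^{m+\max(k,g)}$ and $\beta\ge\frac12$, we get $\rho(x)\le2\ell^{-m-g}\beta^{k-g}$. By \eqref{e:number}, the sum of $\rho(x)^n$ for given $(m,k,g)$ is at most
\[
\big(2\ell^{-g}\beta^{(3k-5g)/4}\big)^n\le(8/\ell)^n.
\]

\emph{Step 4.} Suppose $m=0$, so that $g=0$. Lemma~\ref{lem:anti}(a) gives $\rho(x)\le\beta^k$. By averaging, some linear form $\varphi$ on $P$ is nonzero on at least $L/2$ entries of $x$. Fourier inversion for $\varphi(Z)$ gives $\rho(x)\le1/\ell+\gamma^{L/2}\le2/\ell$. Hence $\rho(x)\le\beta^{k/2}(2/\ell)^{1/2}$, and by \eqref{e:number} the sum for given $k$ is at most $(2/\ell)^{n/2}$.

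There are $O(n^3)$ triples $(m,k,g)$. So the probability of failure is $O(n^3)2^n(8/\ell)^{n/2}$, which is at most $C^{-n}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:good}]
Take $\ell$ and $L$ from Lemma~\ref{lem:count} for the constant $2C$. Choose $K$ with $\beta^K\le1/(2C)$, put $s=KL$, and take $\eta$ for $b=s$. Let $\overline{\cE}_T$ be the span over $\F_\ell(t)$ of the reductions of the vectors of $\cE_T$ with entries in $\Z[t]$. Its dimension is at most $|T|$.

For each $T$ with $|T|\le s$, condition on the edges at $T$ and apply the lemma to $M_T$ and $\overline{\cE}_T$, and also to the corresponding objects for $X_\lambda^\intercal$. All these conclusions hold outside an event of probability $\nu^{O(1)}(2C)^{-\nu}$.

Say that $T'\supsetneq T$ \emph{extends} $T$ if $|T'\setminus T|\le L$ and the columns of $M_T$ indexed by $T'\setminus T$ are dependent over $\F_\ell(t)$ modulo $\overline{\cE}_T$, or if the same holds for the transpose. This event is determined by the edges at $T'$. It requires one of these columns to lie in the span of $\overline{\cE}_T$ and the others. So if $|T'|\le s$, its probability given the edges at $T$ is at most $2L\beta^{\nu-2s}$, by Lemma~\ref{lem:anti}(a). Hence the probability that there is a sequence of $K$ successive extensions starting from $\emptyset$ is at most $\nu^{O(1)}\beta^{K\nu}$.

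The two exceptional events have total probability at most $C^{-\nu}$. Outside them, we reach a set $T$ with $|T|\le s$ which has no extension. Suppose that $\cV_T$ contains a nonzero polynomial vector $x$ of degree at most $\eta|T^c|$. This is a system of rational linear equations on the coefficients of $x$, so we may take $x$ over $\Z[t]$ and nonzero modulo $\ell$. Its reduction then has at most $L$ nonzero entries, and these give an extension of $T$, a contradiction. The same applies to $\cU_T$. So $T$ is $\eta$-good.
\end{proof}

\subsection{Kernel vectors of high degree}
Define the \emph{width} of a vector over $\C(t)$ to be the dimension of the $\C$-span of its entries. Width is subadditive, and is unchanged under multiplication by a nonzero element of $\C(t)$.

\begin{lem}\label{lem:width}
Given $s$ and $\eta$, there are $r_0$ and $\eta'>0$ such that, if $T$ is $\eta$-good and $|T|\le s$, then $\cU_T$ and $\cV_T$ have dimension at most $r_0$, and their nonzero vectors have width at least $\eta'\nu$.
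\end{lem}
\begin{proof}
Let $n=|T^c|$ and $D=\lfloor\eta n\rfloor$. Let the $b$ columns of $G$ be a polynomial basis of $\cE_T$, of degree at most a constant $\delta_1\ge\delta$. The map $(x,y)\mapsto x$ identifies the kernel of the matrix $(M_T\ \ G)$ with $\cV_T$. If $r=\dim\cV_T$, this kernel is cut out by $n+b-r$ rows. It contains no nonzero polynomial vector of degree at most $D$, so counting unknowns and equations gives
\[
(n+b)(D+1)\le(n+b-r)(D+1+\delta_1).
\]
This bounds $r$.

If $x\in\cV_T$ has width $m\geq1$, then $x=Fx'$ for some $x'\in\C(t)^m$ and a constant $n\times m$ matrix $F$ of rank $m$. So $(M_TF\ \ G)$ has a nontrivial kernel. By Cramer's rule, this kernel contains a nonzero polynomial vector of degree at most $\delta m+\delta_1b$, which gives such a vector in $\cV_T$. Hence $\delta m+\delta_1b>\eta n$. The argument for $\cU_T$ is the same.
\end{proof}

The next lemma uses decoupling, as in \cite{CTV}.

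\begin{lem}\label{lem:det}
Let $U,V$ be $n\times r$ matrices over $\C(t)$ of rank $r$, where $1\le r\le r_0$. Suppose that all nonzero vectors of their column spaces $\cU,\cV$ have width at least $\eta'n$. Let $N$ be a random symmetric matrix with zero diagonal and independent Bernoulli$(p)$ entries above it. Let $\Phi(N)$ be the sum of $\det(U^\intercal NV)$ and a polynomial over $\C(t)$ of degree less than $r$ in these entries. Then $\PP(\Phi(N)=0)\le n^{-cn}$ for large $n$, where $c=c(p,r_0,\eta')>0$.
\end{lem}
\begin{proof}
\emph{Step 1.} If some nonzero vector of $\cU+\cV$ has at most $\sqrt n$ nonzero entries, delete these indices and condition on the corresponding rows and columns of $N$. This lowers $\dim(\cU+\cV)$, so it can be repeated at most $2r$ times. All widths in $\cU$ and $\cV$ stay above $\eta'n/2$, and $\Phi$ keeps its form. So we may assume that there is no such vector.

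Let $m=\lfloor n^{1/3}\rfloor$. We can now choose successively disjoint index sets $I_{ab}$, for $a\le r$ and $b\le m$, each of size at most $2r$, such that restriction to $I_{ab}$ is injective on $\cU+\cV$. Let $I$ be their union. Let $N_a$ be the symmetric matrix formed by the entries $N_{ij}=N_{ji}$ with $i\in\bigcup_bI_{ab}$ and $j\notin I$. We condition on the entries of $N$ which occur in no $N_a$.

\emph{Step 2.} Let $\cY$ be the space of matrices $U^\intercal SV$, with $S$ symmetric over $\C(t)$. The determinant is not identically zero on $\cY$. Indeed, write $\cU=(\cU\cap\cV)\oplus\cU'$ and $\cV=(\cU\cap\cV)\oplus\cV'$, and take a symmetric form which is nondegenerate on $\cU\cap\cV$, makes it orthogonal to $\cU'\oplus\cV'$, and puts $\cU'$ and $\cV'$ in duality. So the polarization $\mathcal D$ of the determinant is a nonzero $r$-linear form on $\cY$.

Let $N_a'$ be independent copies of the $N_a$, and put $Y_a=U^\intercal(N_a-N_a')V$. By $r$ applications of the Cauchy--Schwarz inequality, with probability at least $\PP(\Phi=0)^{2^r}$ the polynomial $\Phi$ vanishes for all $2^r$ choices between $N_a$ and $N'_a$. The alternating sum of these values is $\mathcal D(Y_1,\dots,Y_r)$. Inserting the independent arguments one at a time, we obtain
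\begin{equation}\label{e:dec}
\PP(\Phi=0)^{2^r}\le\PP\big(\mathcal D(Y_1,\dots,Y_r)=0\big)\le r\sup_{a,\varphi}\PP\big(\varphi(Y_a)=0\big),
\end{equation}
where $\varphi$ runs over the nonzero linear forms on $\cY$.

\emph{Step 3.} We can write $\varphi(U^\intercal SV)=\sum_{i,j}\Sigma_{ij}S_{ij}$, where $\Sigma=UZV^\intercal+VZ^\intercal U^\intercal\ne0$ for some $r\times r$ matrix $Z$. The row space of $\Sigma$, which is also its column space, contains a nonzero $v\in\cV$. Indeed $\Sigma y\in\cV$ whenever $V^\intercal y=0$, and if all these vectors vanish, then every row of $\Sigma$ lies in $\cV$.

The columns of $\Sigma$ lie in $\cU+\cV$, so for each $b$ the rows indexed by $I_{ab}$ span the row space. Since $v$ has width at least $\eta'n/2$, one of these rows has at least $(\eta'n/2-|I|)/(2r)\ge\eta'n/(8r)$ linearly independent entries in the columns outside $I$. Condition on the variables of $N_a-N_a'$ which do not correspond to these entries. Lemma~\ref{lem:anti}(b) gives $\PP(\varphi(Y_a)=0)\le(C_p/\sqrt m)^{\eta'n/(8r)}$, and we conclude by \eqref{e:dec}.
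\end{proof}

\begin{prp}\label{prp:fixed}
Given $s$ and $\eta$, there are $D_0$ and $c>0$ such that for each $\lambda\in\cL$ and each $T$ with $|T|\le s$, the following holds with probability at least $1-\nu^{-c\nu}$. If $T$ is $\eta$-good, then
\begin{enumerate}[\rm(a)]
\item every vector in the kernel of $A(z)-\lambda$ over $\C(z)$ vanishes outside $T$;
\item either $\det X_\lambda=0$, or it vanishes to order at most $D_0$ at $\ep=0$.
\end{enumerate}
\end{prp}
\begin{proof}
Let $N$ be the block of $A_0$ on $T^c$. Condition on all other edges. They determine whether $T$ is $\eta$-good, and we assume it is.

\emph{Step 1.} Let $a$ be the dimension of the space of kernel vectors of $A(z)-\lambda$ which are supported in $T$. By the symmetry $A(z)^\intercal=A(z^{-1})$ and the choice of the $\zeta_i$, both the columns and the rows of $X_\lambda$ indexed by $T$ have rank $|T|-a$. Delete $a$ of these columns and $a$ of these rows, each being a combination of those which remain. We get a square matrix $X'$. We call its remaining rows and columns from $T$ the \emph{border}. The border columns are independent, and so are the border rows.

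It suffices to show that $\det X'$ is nonzero, of order at most $D_0$. Indeed, the kernel of $A(z)-\lambda$ then has dimension $a$, which is (a). Moreover $X'=X_\lambda$ if $\det X_\lambda\ne0$, which gives (b).

\emph{Step 2.} We normalize the border by a standard procedure, cf.\ \cite{Mur}. If the values at $\ep=0$ of the border columns are dependent over $\C(t)$, replace one of the columns involved by the corresponding combination divided by $\ep$. Do the same with the border rows. The entries remain polynomial in $\ep$, and each operation divides the determinant by $\ep$, up to a nonzero factor in $\C(t)$.

Let $\mu$ and $\mu'$ be the least orders in $\ep$ of the maximal minors of the border columns and of the border rows. They are nonnegative, and initially at most $2hs$. Each operation lowers one of them and does not increase the other. So after at most $4hs$ operations, we reach a matrix $Y(\ep)$ whose border columns are independent at $\ep=0$, as are its border rows. The operations do not depend on $N$, and leave the block on $T^c$ unchanged.

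\emph{Step 3.} The matrix $Y(0)$ does not depend on $N$. Let $r$ be its corank. Restriction to $T^c$ is injective on $\ker Y(0)$, because the border columns are independent. The image $\cV$ lies in $\cV_T$, because the restrictions to $T^c$ of the border columns of $Y(0)$ lie in $\cE_T$. In the same way, the left kernel is identified with a subspace $\cU\subseteq\cU_T$. By Lemma~\ref{lem:width}, $r\le r_0$.

If $r=0$, then $\det Y(0)\ne0$. Otherwise, recall that $N$ enters $Y$ as $\ep^hN$ times a nonzero element of $\C(t)$. So the coefficient of $\ep^{rh}$ in $\det Y$ is a polynomial of degree at most $r$ in $N$. Its part of degree $r$ is a nonzero multiple of the coefficient of $y^r$ in $\det(Y(0)+y(N\oplus0))$. This in turn is a nonzero multiple of $\det(U^\intercal NV)$, where the columns of $U$ and $V$ are bases of $\cU$ and $\cV$. By Lemmas~\ref{lem:width} and~\ref{lem:det}, the coefficient of $\ep^{rh}$ is nonzero with probability at least $1-\nu^{-c\nu}$. We may take $D_0=4hs+r_0h$.
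\end{proof}

\subsection{All energies at once}
The set $\cL$ may be too large for a union bound. Part (b) of Proposition~\ref{prp:fixed} serves to reduce it.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $s$ and $\eta$ from Proposition~\ref{prp:good} for the constant $2C$, and then $D_0$ from Proposition~\ref{prp:fixed}. Let $\cL_0$ consist of the elements of $\cL$ of degree at most $D_0$ over $\Q$. Apart from $\frac12$, they are algebraic integers whose conjugates are bounded by $|\Lambda|\nu$. Counting minimal polynomials gives $|\cL_0|\le\nu^{O(1)}$. There are also only $\nu^{O(1)}$ sets $T$ with $|T|\le s$. So with probability at least $1-C^{-\nu}$, there is such a set $T$ for which (a) and (b) hold for all $\lambda\in\cL_0$.

It remains to check that on this event every flat band $\lambda_0$ belongs to $\cL_0$. Let $D$ be its degree over $\Q$, which is also its degree over $\Q(t)$. The coefficient of $\ep^j$ in $\det X_\lambda$ is a polynomial in $\lambda$ over $\Q(t)$, of degree at most $j$, which vanishes at $\lambda_0$. It is therefore zero for $j<D$. So $\det X_{1/2}$ vanishes to order at least $D$. As $\frac12$ is not an algebraic integer, it is not a flat band, and $\det X_{1/2}\ne0$. By (b), $D\le D_0$.
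\end{proof}

\section{The typical flat band}\label{sec:twins}

We are left with comparing finitely many local mechanisms. Put $\alpha=(p^2+q^2)^{|\Lambda|}$. Let $f_1,f_2,\dots$ be independent copies of the random Laurent polynomial $\sum_{k\in\Lambda}\xi_kz^k$, with independent Bernoulli$(p)$ coefficients.

\begin{lem}\label{lem:extremal}
Let $m\ge2$ and let $\phi_1,\dots,\phi_m\in\C(z)$ be nonzero. Then $\PP(\sum f_i\phi_i=0)<\alpha$, unless $m=2$ and $\phi_1=-\phi_2$.
\end{lem}
\begin{proof}
Condition on $g=\sum_{i\ge3}f_i\phi_i$. For each of the independent variables $f_1\phi_1$ and $-g-f_2\phi_2$, the squares of the probabilities of its values add up to $\alpha$. By the Cauchy--Schwarz inequality, they coincide with probability at most $\alpha$, with equality only if they have the same law. Comparing means, this requires $g=-(\phi_1+\phi_2)\,p\sum_{k\in\Lambda}z^k$. If this holds for all values of $g$, then $g$ is not random. So $m=2$, $g=0$ and $\phi_1=-\phi_2$.
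\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Apply Theorem~\ref{thm:local} with $C=2/\alpha$. We may assume $s\ge4$. Let $\mathcal B$ be the event that some $\phi\in\C(z)^\nu$ has a support $S$ with $2\le|S|\le s$, is not a multiple of a vector $e_i-e_j$, and satisfies $(A(z)\phi)_l=0$ for all $l\notin S$.

For given $S$, these $\nu-|S|$ equations are independent copies of the equation of Lemma~\ref{lem:extremal}. Only boundedly many different equations can occur, so there are boundedly many possible solution spaces. In each one which contains a vector $\phi$ of the above kind, fix such a vector. This gives a finite list which does not depend on $\nu$. By Lemma~\ref{lem:extremal} and a union bound, there is $c>0$ with
\[
\PP(\mathcal B)=O(e^{-c\nu}\alpha^\nu).
\]
Two different pairs of twins $\{i,j\}$ and $\{i',j'\}$ produce the event $\mathcal B$, through the vector $e_i-e_j+2(e_{i'}-e_{j'})$.

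Now suppose that $\Gamma_\nu$ is connected, that the conclusion of Theorem~\ref{thm:local} holds, and that $\mathcal B$ does not occur. Let $\phi\neq0$ be in the kernel of $A(z)-\lambda$. It has at most $s$ nonzero entries, and at least two by connectedness. So it is a multiple of some $e_i-e_j$. The eigenvalue equation reads
\[
h_{li}=h_{lj}\quad(l\ne i,j),\qquad h_{ii}-h_{ij}=\lambda=h_{jj}-h_{ji}.
\]
Comparing coefficients, we see that $v_i$ and $v_j$ are twins. There is only one such pair. So the flat band is unique, and its eigenspace is spanned by the translates of $\delta_{v_i}-\delta_{v_j}$.

It remains to count. Two given vertices $v_i,v_j$ are twins iff $h_{li}=h_{lj}$ for the $\nu-2$ other indices $l$, and for each pair $\pm k\in\Lambda\setminus\{0\}$ the four independent entries $(A_k)_{ii}$, $(A_k)_{ij}$, $(A_k)_{ji}$, $(A_k)_{jj}$ agree. This has probability
\[
\alpha^{\nu-2}(p^4+q^4)^{(|\Lambda|-1)/2}.
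\]
Given this event, the edges between the other orbits keep their law. So with probability $1-O(e^{-c\nu})$, these $\nu-2$ vertices span a connected graph within the cell, each hop of $\Lambda$ occurs between them, and the twins have a neighbor among them. Then $\Gamma_\nu$ is connected. Finally, the events attached to different pairs are disjoint outside $\mathcal B$. Summing over the $\binom\nu2$ pairs and decreasing $c$, we obtain both assertions.
\end{proof}

We expect Theorems~\ref{thm:twins} and~\ref{thm:local} to remain true for $d=1$. In that case the convex hull of $\Lambda$ has no proper edge, so the variable $t$, which provided the many equations in Lemma~\ref{lem:det}, is not available.

\end{document}
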